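\documentclass[prl,preprint]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}
\title{Kinetic Theory of Coupled Oscillators to All Orders and at Long Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean square order parameter of the Kuramoto model in the
incoherent state has an asymptotic expansion to all orders in the inverse
system size $1/N$. It is valid at every subcritical coupling for times up to
$N/\log^7N$. The leading term is the result of the Gaussian closure of the
BBGKY hierarchy. We calculate the next term explicitly for Lorentz
distributed frequencies. We also show that the fluctuations do not remain at
the stationary value predicted by the closure. Nearly resonant triples of
oscillators produce a relative drift proportional to $(t/N)^3$, whose
coefficient we obtain exactly.
\end{abstract}

\maketitle

A finite population of coupled oscillators fluctuates even when no noise acts
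on it. For the Kuramoto model \cite{kuramoto}, Daido calculated the
stationary size of these fluctuations \cite{daido}. Hildebrand, Buice and
Chow (HBC) obtained their time dependence by closing a BBGKY hierarchy at
second order \cite{hbc}. Both calculations are formal and give the first term
in $1/N$. They leave open how large the neglected terms are and how long they
stay small. The second question is the harder one, because the incoherent
state is only marginally stable \cite{strogMiro} and general estimates for
mean field dynamics deteriorate exponentially in time. Here we answer both
questions for times within a logarithmic factor of $N$.

The model and its order parameter are
\begin{equation}
\dot\theta_j=\omega_j+\frac KN\sum_{l=1}^N\sin(\theta_l-\theta_j),\qquad
Z=\frac1N\sum_{j=1}^Ne^{i\theta_j},\qquad r=|Z|.
\label{eq:model}
\end{equation}
The initial angles are uniform, the frequencies have density $g$, and all are
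independent. Brackets $\langle\cdot\rangle$ denote the average over both. We
assume that $g$ is even and largest at $0$, and that
$\hat g(s)=\int g(\omega)e^{i\omega s}d\omega$ satisfies
$\int(1+|s|)|\hat g|\,ds<\infty$. This includes the Lorentz and Gaussian
distributions. We fix $0<K<K_c=2/[\pi g(0)]$ and write $\kappa=K/2$.

The dielectric function is
$\Lambda(z)=1-\kappa\int_0^\infty\hat g(s)e^{-zs}ds$. The real part of the
integral is $\pi$ times a Poisson average of $g$, so
${\rm Re}\,\Lambda\ge1-K/K_c>0$ for ${\rm Re}\,z\ge0$. By the weighted
Paley-Wiener theorem \cite{volterra}, the absence of zeros implies that the
solution of $q=\hat g+\kappa\,\hat g*q$ satisfies
\begin{equation}
\int_0^\infty(1+s)|q(s)|\,ds<\infty .
\label{eq:q}
\end{equation}
Here $*$ is convolution over $[0,s]$, and we set $q(s)=0$ for $s<0$. The
response function $R=\delta+\kappa q$ has Laplace transform $1/\Lambda$.
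Convolution with $R$ is a bounded inverse of $1-\kappa\,\hat g*$.

Let $T=1+t$ and $L=\log N$. Throughout, $N$ is large, and constants $c,C$
depend only on $g$, $K$ and any index they carry. We will prove that there
are functions $F_\ell(t)$, independent of $N$, with
$|F_\ell|\le C_\ell T^\ell$, such that for every $n\ge1$
\begin{equation}
\Big|N\langle r^2(t)\rangle-\sum_{\ell=0}^{n-1}\frac{F_\ell(t)}{N^\ell}\Big|
\le C_n\Big(\frac TN\Big)^n,\qquad 0\le t\le \frac N{L^7}.
\label{eq:main}
\end{equation}
In the same range of times we will find
\begin{equation}
N\langle r^2(t)\rangle=1+K\int_0^tq^2ds+\frac{F_1(t)}N
+\alpha\Big(\frac tN\Big)^3+O\Big(\frac T{N^2}+\frac{T^4}{N^4}\Big),
\label{eq:drift}
\end{equation}
where $F_1$ has a finite limit as $t\to\infty$ and
\begin{equation}
\alpha=\frac{\pi^2K^5}{144}\int_{-\infty}^\infty
\frac{g(\omega)^3}{|\Lambda(i\omega)|^8}\,d\omega>0 .
\label{eq:alpha}
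\end{equation}
The first two terms of Eq.~(\ref{eq:drift}) are the HBC result. Our strategy
is to control the remainder using the trajectories, and to use the moment
hierarchy only to calculate the coefficients.

We begin by embedding Eq.~(\ref{eq:model}) in a family with a complex
parameter $\lambda$ and the same initial data,
\begin{equation}
\dot\theta_j=\omega_j-i\lambda\kappa\sum_{\sigma=\pm1}\sigma Z_\sigma
e^{-i\sigma\theta_j},\qquad
Z_\sigma=\frac1N\sum_je^{i\sigma\theta_j}+(1-\lambda)\kappa\,\hat g*Z_\sigma .
\label{eq:family}
\end{equation}
At $\lambda=1$ this is the Kuramoto model, with $Z_+=Z$ and $Z_-=Z^*$. At
$\lambda=0$ the oscillators rotate freely, and their field is dressed by the
linear response of the infinite population. Eliminating $Z_\sigma$ gives a
Volterra equation for $\phi_j(s)=\theta_j(s)-\theta_j(0)-\omega_js$. Its local
solution is unique, analytic in $\lambda$ and smooth in the initial angles,
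and it continues as long as the $\phi_j$ are bounded.

We will show that, with high probability, the solution exists on $[0,T]$ for
all $\lambda$ in a large disk $|\lambda|\le\rho$. Set
\begin{equation}
\varepsilon=L\sqrt{T/N},\qquad \eta=TL^6/N,\qquad
\rho=\beta^{1/2}\eta^{-1/4},
\end{equation}
so that $\rho^2L^2\varepsilon=\beta$. The small constant $\beta\le1$ is
chosen below, and until then no constant depends on it. We call a large $N$
admissible for the given $T$ if $\rho\ge2$, and we assume this. Then
$T\le N$, $\rho\le N^{1/4}$ and $\rho L\varepsilon\le1/L$. We call an event
rare if its probability is at most $e^{-cL^2}$. A union of $N^C$ such events
is again rare.

Two elementary inequalities will be needed. Bisect an interval
$I\subset[0,T]$ a total of $M=\lceil4\log_2N\rceil$ times, and let
${\cal D}_k$ be the intervals of generation $k$. First, suppose that a kernel
$|E(s,s')|\le C$ defines an operator of norm at most $d\ge1/N$ on $L^2(I)$.
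Its causal part $E^<$, which is set to zero for $s'>s$, obeys
\begin{equation}
\|E^<\|\le CLd .
\label{eq:causal}
\end{equation}
Indeed, each generation contributes the blocks that couple the left half of
an interval to its right half. These act on disjoint intervals and together
have norm at most $d$. What remains lies within $N^{-3}$ of the diagonal.
Second, suppose that $b$ has H\"older constant $B$, meaning
$|b(s)-b(s')|\le B|s-s'|^{1/2}$. Let $b_0$ be its value at the left end of
$I$. Telescoping the piecewise constant approximations of $b$ gives
\begin{equation}
\Big|\int_If\,(b-b_0)\Big|\le B\sum_{k=1}^M\sum_{I'\in{\cal D}_k}
|I'|^{1/2}\Big|\int_{I'}f\Big|+\frac{B|I|^{1/2}}{N^2}\int_I|f| .
\label{eq:chain}
\end{equation}

The free motion $u_j(s)=e^{i\theta_j(0)+i\omega_js}$ defines an operator from
$L^2([0,T];\mathbb C^2)$ to $\mathbb C^N$,
\begin{equation}
(Af)_j=N^{-1/2}\sum_\sigma\int_0^Tf_\sigma u_j^{-\sigma}ds .
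\label{eq:A}
\end{equation}
The operator $S=A^*A$ has kernel
$N^{-1}\sum_ju_j^\sigma(s)u_j^{-\sigma'}(s')$. Its mean has kernel
$\delta_{\sigma\sigma'}\hat g(s-s')$ and norm at most $2\pi g(0)$. We use the
following inequality of Oliveira \cite{oliveira}. If $y_1,\ldots,y_N$ are
independent, identically distributed vectors in a Hilbert space with
$|y_j|\le D$ and $\|\langle y_1y_1^*\rangle\|\le1$, then
\[
{\rm Prob}\Big(\Big\|\frac1N\sum_jy_jy_j^*-\langle y_1y_1^*\rangle\Big\|
\ge x\Big)\le4N^2\exp\Big[-\frac{Nx^2}{D^2(16+8x)}\Big].
\]
Take $y_j$ to be a constant multiple of $(u_j,u_j^{-1})$, so that $D^2=CT$.
It follows that $H=\|S-\langle S\rangle\|/\varepsilon$ exceeds $1/4$ only on
a rare event.

The resonant part of the field acting on oscillator $j$ during an interval
$I$ is measured by
\begin{equation}
X=\frac1L\sqrt{\frac N{|I|}}\int_IZ_\sigma(s)e^{-i\sigma\omega_js}ds .
\end{equation}
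For $0\le t'\le T$ define
\begin{equation}
G(t')=\min\{2,\max(H,\sup|X|)\}.
\end{equation}
The supremum is over $j$, $\sigma$, $|\lambda|\le\rho$ and all
$I\subset[0,t']$ on which the solution exists. We first derive deterministic
consequences of $G(t')<2$. One is immediate, namely $\|A\|\le C$.

The next is that the free phase in $X$ can be replaced by the true phase:
\begin{equation}
\Big|\int_IZ_\sigma e^{-i\sigma\theta_j}ds\Big|\le4L\sqrt{|I|/N},\qquad
I\subset[0,t'].
\label{eq:phase}
\end{equation}
This holds for short times. As long as it holds, $\phi_j$ has H\"older
constant $C\rho L/\sqrt N$ and $|\phi_j|\le C\rho\varepsilon$. Write
\[
\hat g*Z_\sigma=S^<_{\sigma\sigma}Z_\sigma
-(S-\langle S\rangle)^<_{\sigma\sigma}Z_\sigma .
\]
The first term is at most $2\varepsilon$ pointwise, since $|X|<2$. By
Eq.~(\ref{eq:causal}), the second has norm at most
$CL\varepsilon\|Z_\sigma\|_2$. It can therefore be absorbed in the second of
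Eqs.~(\ref{eq:family}), which gives the crude bounds
\begin{equation}
\|Z_\sigma\|_2\le C\sqrt T,\qquad |Z_\sigma(s)|\le C\rho\sqrt T\le CN .
\label{eq:crude}
\end{equation}
Now apply Eq.~(\ref{eq:chain}) with $f=Z_\sigma u_j^{-\sigma}$ and
$b=e^{-i\sigma\phi_j}$. In units of $L\sqrt{|I|/N}$, each generation
contributes $O(\rho\varepsilon)$ and the last term contributes $O(\rho/N)$.
Equation~(\ref{eq:phase}) thus holds with $4$ replaced by $2+O(1/L)$, and by
continuity it never fails. In particular, the solution exists on all of
$[0,t']$.

We next bound the sensitivity to the initial angles, still assuming
$G(t')<2$. Let $\vartheta_j$ and $Y_\sigma$ be the derivatives of $\theta_j$
and $Z_\sigma$ in a direction $v\in\mathbb R^N$. Linearizing
Eq.~(\ref{eq:family}) gives
\begin{equation}
\vartheta_j=J_j\Big[v_j-i\lambda\kappa\sum_\sigma\sigma\int_0^s
Y_\sigma\frac{e^{-i\sigma\theta_j}}{J_j}ds'\Big],\qquad
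J_j=\exp\Big[-\lambda\kappa\sum_\sigma\int_0^sZ_\sigma
e^{-i\sigma\theta_j}ds'\Big],
\label{eq:var}
\end{equation}
and hence
\begin{equation}
Y_\sigma-\kappa\,\hat g*Y_\sigma=\frac{i\sigma}N\sum_je^{i\sigma\theta_j}
J_jv_j+\lambda\kappa\sum_{\sigma'}\sigma\sigma'
(A_1^*A_2-\langle S\rangle)^<_{\sigma\sigma'}Y_{\sigma'} .
\label{eq:lin}
\end{equation}
Here $A_1$ and $A_2$ are given by Eq.~(\ref{eq:A}) on $[0,t']$, with the
weights $(e^{i\sigma\phi_j}J_j)^*$ and $e^{-i\sigma\phi_j}/J_j$ inserted in
the integral. These weights equal $1$ at $s=0$. By Eq.~(\ref{eq:phase}) they
have H\"older constant $B=C\rho L/\sqrt N$.

Apply Eq.~(\ref{eq:chain}) to each weight and take the Euclidean norm over
$j$. Each generation contributes at most
\[
CB\sum_{I'\in{\cal D}_k}|I'|^{1/2}\|A\|\,\|f1_{I'}\|_2\le CB\sqrt T\|f\|_2 ,
\]
and the last term is smaller. Thus $\|A_{1,2}-A\|\le CL\rho\varepsilon$. By
Eq.~(\ref{eq:causal}), the last operator in Eq.~(\ref{eq:lin}) has norm at
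most $C\rho^2L^2\varepsilon=C\beta$. The source term is
$i\sigma N^{-1/2}(A_1^*v)_\sigma$. We convolve with $R$ and fix $\beta$ small
enough to absorb the last term. The result is
\begin{equation}
\|Y_\sigma\|_2\le C|v|/\sqrt N,\qquad |Y_\sigma(s)|\le C\rho|v|/\sqrt N .
\label{eq:sens}
\end{equation}
For the second bound, Eq.~(\ref{eq:var}) gives $|\vartheta(s)|\le C\rho|v|$,
which we insert in the derivative of the second of Eqs.~(\ref{eq:family}).
The derivative $\partial_\lambda Z_\sigma$ obeys Eq.~(\ref{eq:lin}) with a
different source, bounded by a power of $N$. Hence
$\|\partial_\lambda Z_\sigma\|_2\le N^C$.

These estimates make $G$ a Lipschitz function of the initial angles. It is
continuous in $t'$ and the angles where $G<2$, by continuous dependence of
the solutions. It is also continuous where $G=2$, because a supremum of
continuous quantities is lower semicontinuous. On the open set $G<2$,
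Eq.~(\ref{eq:sens}) gives $|\nabla X|\le C/L$. The derivative of $A$ in the
direction $v$ has Hilbert-Schmidt norm $|v|\sqrt{2T/N}$, so $H$ also has local
Lipschitz constant $C/L$ there. Since $G$ is constant elsewhere, it has
Lipschitz constant $C/L$ on the whole torus. The same is true of $\chi X$,
where $\chi=\min(1,2-G)$ and the product is set to zero when $G=2$.

We can now show that $G$ is typically small. Under the uniform measure on the
torus, a function with Lipschitz constant $D$ deviates from its mean by more
than $x$ with probability at most $4e^{-cx^2/D^2}$. Its variance is at most
its mean square gradient \cite{ledoux}. By Markov's inequality, outside a rare
set of frequencies the event $H>1/4$ is rare with respect to the angles
alone. We fix such frequencies.

Suppose that the mean of $G(t')$ over the angles is at most $3/4$. Then
$\chi=1$ except on a rare event. A common rotation of all initial angles
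leaves $G$ unchanged and multiplies $X$ by a phase, so $\chi X$ has mean
zero. Each event $|\chi X|>1/8$ is therefore rare. When $G<2$,
Eq.~(\ref{eq:crude}) gives $|X|<1/4$ for $|I|\le N^{-4}$. For longer
intervals, the derivatives of $X$ in $\lambda$ and in the endpoints are at
most $N^C$. A union bound over a grid of $N^C$ points then shows that
$G(t')>1/4$ is rare, so the mean of $G(t')$ is at most $1/2$. This mean is
continuous in $t'$ and starts below $1/2$, so it never reaches $3/4$. We
conclude that $G(T)>1/4$ is rare.

Let ${\cal G}$ be the event that the frequencies are as above and
$G(T)\le1/4$. Apply the variance inequality to $\chi Z_\sigma(t)$, which also
has mean zero. The term $\chi\nabla Z_\sigma$ is bounded by
Eq.~(\ref{eq:sens}). The term $Z_\sigma\nabla\chi$ is at most $CN$ and
vanishes outside a rare event. Therefore
\begin{equation}
\langle1_{\cal G}\,N|Z_\sigma(t)|^2\rangle\le C\rho^2,\qquad|\lambda|\le\rho .
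\label{eq:disk}
\end{equation}

This bound yields the expansion in $1/N$. Write
$NZ_+(t)Z_-(t)=\sum_k\lambda^kW_k$. The coefficients are defined for all
initial data by solving Eq.~(\ref{eq:family}) order by order, with
\[
Z_\sigma^{(k)}=R*\Big(N^{-1}\sum_j[e^{i\sigma\theta_j}]^{(k)}
-\kappa\,\hat g*Z_\sigma^{(k-1)}\Big).
\]
By induction, $\phi_j^{(k)}$ is a $k$-fold and $Z_\sigma^{(k)}$ a
$(k+1)$-fold average over the initial data of the oscillators. The kernels
are independent of $N$ and entire in $K$. At our value of $K$ they are
bounded by $C_kT^k$. The complement of ${\cal G}$ therefore contributes less
than any power of $1/N$ to $\langle W_k\rangle$ and to $N\langle r^2\rangle$.
On ${\cal G}$, Cauchy's formula and Eq.~(\ref{eq:disk}) give
$\langle1_{\cal G}|W_k|\rangle\le C\rho^{2-k}$. Summing at $\lambda=1$, we
obtain
\begin{equation}
|\langle W_k\rangle|\le C_k\eta^{(k-2)/4},\qquad
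|N\langle r^2\rangle-P_n|\le C_n\eta^n,\qquad
P_n=\sum_{k=0}^{4n+1}\langle W_k\rangle .
\label{eq:taylor}
\end{equation}

Grouping coincident indices in the averages shows that
$\langle W_k\rangle/N$ is a polynomial in $1/N$ of degree at most $k+1$. Let
$N\to\infty$ at fixed $t$ in the first of Eqs.~(\ref{eq:taylor}). We see that
$\langle W_k\rangle$ contains only powers $N^{-\ell}$ with $\ell\ge(k-2)/4$,
and in particular $\ell\ge0$. We define $F_\ell(t)$ as the sum over $k$ of the
coefficients of $N^{-\ell}$. This is a finite sum, entire in $K$. For
$\ell<n$ it is the corresponding coefficient of $P_n$.

To bound the other coefficients of $P_n$, let $N_0$ be the smallest
admissible size for the given $T$. Minimality implies $\eta\ge c$ at $N_0$, so
$N_0\le CTL^6$ for every admissible $N$. By Eq.~(\ref{eq:taylor}),
$|P_n|\le C_n$ at the sizes $N_0,2N_0,\ldots,(4n+2)N_0$. Lagrange
interpolation in $N_0/N$ then bounds the coefficient of $N^{-\ell}$ by
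$C_nN_0^\ell$. Since $N_0/N\le C\eta$, we arrive at
\begin{equation}
\Big|N\langle r^2(t)\rangle-\sum_{\ell<n}F_\ell(t)N^{-\ell}\Big|\le C_n\eta^n .
\label{eq:logs}
\end{equation}

It remains to calculate the $F_\ell$. At fixed $N$ and $t$, the solution of
Eq.~(\ref{eq:family}) is analytic near $K=0$, uniformly in the initial data.
Its coefficient of $K^V$ is a polynomial in $\lambda$. Hence the Taylor series
of $F_\ell$ in $K$ is found by expanding $N\langle r^2\rangle$ in $K$ and
collecting $N^{-\ell}$. Because $F_\ell$ is entire, this determines it.

For this purpose we use the moment hierarchy in Fourier form. For
$m\in\mathbb Z^N$, let $\Psi_m$ be the average of $e^{im\cdot\theta}$ over the
initial angles, and let $e_j$ be the unit vectors. Then
\begin{equation}
\dot\Psi_m=i(m\cdot\omega)\Psi_m+\frac\kappa N\sum_{j,l}(m_j-m_l)
\Psi_{m-e_j+e_l},\qquad\Psi_m(0)=\delta_{m,0},
\label{eq:hier}
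\end{equation}
and $N\langle r^2\rangle=N^{-1}\sum_{j,l}\langle\Psi_{e_l-e_j}\rangle$.
Iterating Eq.~(\ref{eq:hier}) gives a sum over paths $m(s)$, where
$s\in[0,t]$ now runs backward from the time of observation. A move $j\to l$
adds $e_l-e_j$ to $m$. A path starts from $m=0$ with a move at $s=0$, called
the root, and returns to $m=0$ after $V$ further moves.

We regard each move as a directed edge. Its tail has sign $\sigma_h=-1$ and
its head has sign $\sigma_h=+1$. For an end $h$ at oscillator $j$ and time
$s_h$, let $a_h=-\sigma_hm_j$, with $m_j$ evaluated just before $s_h$. The
root has weight $1/N$. Any other move, with ends $h$ and $h'$, has weight
$\kappa(a_h+a_{h'})/N$. The frequency average gives each oscillator the
factor
\begin{equation}
\hat g(x_j),\qquad x_j=\int_0^tm_j\,ds=-\sum_{h\ {\rm at}\ j}\sigma_hs_h .
\label{eq:vertex}
\end{equation}
Only connected graphs contribute, since the first move of a component without
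the root has weight zero. Each oscillator in the graph has as many heads as
tails, say $d_j\ge1$ of each.

If the graph contains $\nu$ oscillators, set
$\ell=V+1-\nu=\sum_j(d_j-1)$. Summing over their labels gives the factor
$N^{-\ell}\prod_{k<\nu}(1-k/N)$. Let $\Gamma_\ell(t)$ be the sum of the graphs
with given $\ell$, without this factor. Each coefficient of the product is a
polynomial in $\nu$, and $K\partial_K$ acts on a graph as multiplication by
$V$. Thus
\begin{equation}
F_\ell=\Gamma_\ell+\sum_{k<\ell}p_{\ell k}(K\partial_K)\Gamma_k,\qquad
F_1=\Gamma_1-\tfrac12K\partial_K(K\partial_K+1)\Gamma_0,
\label{eq:FG}
\end{equation}
with fixed polynomials $p_{\ell k}$.

The oscillators with $d_j=1$ form chains that can be summed exactly. At such
an oscillator, $a_h=0$ at the earlier end and $a_h=1$ at the later one. A move
inside a chain therefore has weight $\kappa$ times the number of its two
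neighbors that precede it. A local minimum of the times along the chain gives
zero. The times are thus monotone, or else have a single maximum of weight
$2\kappa$. Each monotone stretch sums to $q$. For $\ell=0$ the graph is one
cycle through the root, and
\begin{equation}
F_0(t)=\Gamma_0(t)=1+2\kappa\int_0^tq^2ds .
\label{eq:F0}
\end{equation}

For $\ell\ge1$ we call the oscillators with $d_j\ge2$ vertices. There are
$\nu'\le\ell$ of them. The chain through the root splits into two legs, and we
call the other $\nu'+\ell-1$ chains lines. Adding the direct move, the
monotone chains and the chains with a maximum gives the weights
\begin{eqnarray}
\mbox{line:}&&\kappa a_hR(s_{h'}-s_h)+\kappa a_{h'}R(s_h-s_{h'})
+\kappa^2a_ha_{h'}Q(s_h,s_{h'}),\label{eq:line}\\
\mbox{leg:}&&R(s_h)+\kappa a_hQ(0,s_h),\label{eq:leg}
\end{eqnarray}
where $h,h'$ are the ends at the vertices and
\[
Q(s,s')=q(|s-s'|)+2\kappa\int_{\max(s,s')}^tq(y-s)q(y-s')\,dy .
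\]
Thus $\Gamma_\ell$ is a finite sum of reduced graphs, each divided by its
number of automorphisms. A graph is the integral of the factors
(\ref{eq:vertex}), (\ref{eq:line}) and (\ref{eq:leg}) over all
$s_h\in[0,t]$. These integrals are entire in $K$, so Eq.~(\ref{eq:FG}) holds
at our value of $K$. Note that a line vanishes if $a_h=0$ at its earlier end.
A direct move from a vertex to itself also vanishes.

To find the growth in $t$, we separate slow and fast variables. A graph with
equal numbers of heads and tails at each vertex has no bridge, so the lines
alone connect the vertices. Choose a spanning tree of lines. The slow
variables are the tail times of the $\ell$ lines outside the tree. The fast
variables $\xi$ are the two leg times, the time difference across each line,
and $x_1,\ldots,x_{\nu'-1}$. This change of variables has unit Jacobian.

By Eq.~(\ref{eq:q}), the integrand is dominated by a finite measure in $\xi$
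that is independent of $t$ and has a finite first moment. The same holds for
its derivatives in $K$, because $\partial_\kappa q=q*q$. Hence $\Gamma_\ell$
and its derivatives are $O(T^\ell)$, and $|F_\ell|\le C_\ell T^\ell$. For
$t\le N/L^7$, the size $N$ is admissible and $\eta\le C(T/N)^{1/7}$. Using
Eq.~(\ref{eq:logs}) with $7n$ in place of $n$ now proves
Eq.~(\ref{eq:main}).

We next extract the term of order $t^\ell$ for $\ell\le3$. The time of each
end is $\bar s_e+O(|\xi|)$, where $\bar s_e$ is a linear function of the slow
variables on a line $e$ and is zero on a leg. Let $\bar m(s)$ be the path
obtained by moving every end to $\bar s_e$. The functions $\bar s_e$ are
determined by
\begin{equation}
\int\bar m_j\,ds=0\quad\mbox{at every vertex}.
\label{eq:balance}
\end{equation}
A line whose removal leaves the vertices connected can be placed outside the
tree, so its $\bar s_e$ is not identically zero. Likewise, two lines whose
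joint removal leaves them connected have independent $\bar s_e$.

Discard the region where two of the functions $0,t,\bar s_e$ that are not
identical differ by less than $C|\xi|$. Its volume in the slow variables is
$O(|\xi|T^{\ell-1})$, so it contributes $O(T^{\ell-1})$. In the remaining
region, ends with different $\bar s_e$ occur in the order of their
$\bar s_e$. The integrand there vanishes if $\bar m=0$ on an interval that
precedes some line, because the first subsequent end has $a_h=0$.

This eliminates all graphs with one or two vertices. With one vertex,
$\bar m$ is identically zero. With two vertices, $\bar m_2=-\bar m_1$. If at
most two lines join them, Eq.~(\ref{eq:balance}) makes the times of these
lines equal or zero. Then $\bar m_1$ jumps at most once, and
Eq.~(\ref{eq:balance}) forces it to vanish identically. If three or more
lines join them, their times are distinct and positive, so $\bar m_1$ changes
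by unit steps. It either starts at zero or passes through zero in order to
change sign, and again the integrand vanishes. Hence $\Gamma_1=O(1)$ and
$\Gamma_2=O(T)$.

For $\ell=1$, the only graph is one vertex with two legs and a loop. The loop
must begin between the two leg times, so the slow variable is $O(|\xi|)$.
Dominated convergence and Eq.~(\ref{eq:FG}) show that $F_1$ has a finite
limit.

For $\ell=3$ there remain the graphs with three vertices, each with four
ends. If a vertex carries a loop, its other two ends have equal $\bar s_e$.
Then $m_j=0$ when the loop begins, and the weight vanishes. If both legs meet
the same vertex, the lines have no bridge and all their times are positive.
Then $\bar m$ starts at zero, and the weight again vanishes. Otherwise each
pair of vertices is joined twice, counting the chain through the root. No two
lines disconnect this graph, so the five line times are distinct and
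positive.

Equation~(\ref{eq:balance}) now requires the signs at each vertex to occur in
the order $(+,-,-,+)$ or $(-,+,+,-)$. Each $\bar m_j$ thus equals $+1$ on one
interval, $-1$ on one interval, and zero otherwise. Until the last line,
$\bar m$ moves between neighboring corners of the hexagon formed by the
vectors $e_j-e_l$. It cannot reverse direction, since some $\bar m_j$ would
then take the same sign twice. The only paths are
\begin{equation}
(1,-1,0)\to(0,-1,1)\to(-1,0,1)\to(-1,1,0)\to(0,1,-1)\to0
\label{eq:hex}
\end{equation}
and its mirror image, which runs the other way around the hexagon. Each
occurs once, and they contribute equally.

Let $\tau_0,\ldots,\tau_4$ be the durations of the five states in
Eq.~(\ref{eq:hex}). Equation~(\ref{eq:balance}) gives $\tau_0=\tau_2+\tau_3$
and $\tau_4=\tau_1+\tau_2$. We take the last three lines outside the tree.
Their times are related to $\tau_1,\tau_2,\tau_3$ with unit Jacobian. The slow
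region is $\tau_i>0$, $2\tau_1+3\tau_2+2\tau_3<t$, which has volume $t^3/72$.

On this path both legs have $a_h=0$. Each of the first four lines has $a_h=1$
at one end and $a_h=0$ at the other. With $y$ the head time minus the tail
time, two of them give $\kappa R(y)$ and two give $\kappa R(-y)$. The last line
has $a_h=a_{h'}=1$. In it we extend the integral defining $Q$ to infinity. The
change in $Q$ has a bounded integral over $(s,s')\in[0,t]^2$ by
Eq.~(\ref{eq:q}), so this costs $O(T^2)$. The last line then becomes
$2\kappa\int R(s+y)R(s)\,ds$.

By Eq.~(\ref{eq:vertex}), the three $x_j$, the five differences $y$ and the
two signed leg times sum to zero. The fast integral is therefore a convolution
on the whole line, evaluated at zero. Its factors are three copies of
$\hat g$, four of $R(y)$ and four of $R(-y)$. Taking Fourier transforms gives
\begin{equation}
\Gamma_3=2\cdot\frac{t^3}{72}\cdot2\kappa^5\int\frac{d\omega}{2\pi}
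\frac{[2\pi g(\omega)]^3}{|\Lambda(i\omega)|^8}+O(T^2)=\alpha t^3+O(T^2).
\end{equation}
Equation~(\ref{eq:FG}) now gives $F_2=O(T)$ and $F_3=\alpha t^3+O(T^2)$.
Together with Eq.~(\ref{eq:main}) for $n=4$, this proves
Eqs.~(\ref{eq:drift}) and (\ref{eq:alpha}).

For the Lorentz distribution $g(\omega)=\gamma/[\pi(\omega^2+\gamma^2)]$ these
quantities are elementary. Here $K_c=2\gamma$ and
$\hat g(s)=e^{-\gamma|s|}$. With $\mu=\gamma-\kappa$ we have $q(s)=e^{-\mu s}$,
and Eq.~(\ref{eq:F0}) becomes the HBC formula
\begin{equation}
F_0(t)=\frac{K_c-Ke^{-(K_c-K)t}}{K_c-K}.
\end{equation}
For $s<s'$ we also have $Q(s,s')=e^{-\mu(s'-s)}F_0(t-s')$.

To calculate $\Gamma_1$, order the four ends as $s_1<s_2<s_3<s_4$ and now put
$\tau_i=s_{i+1}-s_i$. The first end must be a leg and the second must begin
the loop. Up to an overall sign, the vertex passes through the values
$m=(1,0,1)$, $(1,0,-1)$ or $(1,2,1)$. In the last case the second leg and the
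end of the loop can come in either order. Equations~(\ref{eq:line}) and
(\ref{eq:leg}) give
\begin{eqnarray}
\Gamma_1(t)&=&2\kappa^3\int_{0\le s_1<\cdots<s_4\le t}d^4s\,R(s_1)\,
e^{-\mu(s_1+\tau_1+2\tau_2+\tau_3)}\,[1+F_0(t-s_4)]\nonumber\\
&\times&\Big\{e^{-\gamma(\tau_1+\tau_3)}+e^{-\gamma|\tau_1-\tau_3|}
-2[1+2F_0(t-s_3)]e^{-\gamma(\tau_1+2\tau_2+\tau_3)}\Big\},
\end{eqnarray}
where the delta function in $R$ has full weight. With Eq.~(\ref{eq:FG}), this
determines the transient at order $1/N^2$. As $t\to\infty$ we have
$F_0\to\gamma/\mu$, so
\[
\Gamma_1(\infty)=\frac{\kappa^3(\gamma+\mu)^2}{\mu^2}
\Big[\frac1{2\mu(\gamma+\mu)^2}+\frac1{2\mu^2(\gamma+\mu)}
-\frac{2\gamma+\mu}{\mu(\gamma+\mu)^3}\Big]
=\frac{\gamma\kappa^4}{2\mu^4(\gamma+\mu)} .
\]
In Eq.~(\ref{eq:alpha}) we use
$|\Lambda(i\omega)|^2=(\omega^2+\mu^2)/(\omega^2+\gamma^2)$. The integral
equals $\gamma^3(5\gamma^2+\mu^2)/(16\pi^2\mu^7)$.

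We collect these results in terms of $\zeta=K/K_c$. If $N\to\infty$ with
$t/\log N\to\infty$ and $t\le N/\log^7N$, then
\begin{eqnarray}
N\langle r^2(t)\rangle&=&\frac1{1-\zeta}
+\frac1N\Big[\frac{\zeta^4}{2(2-\zeta)(1-\zeta)^4}
-\frac\zeta{(1-\zeta)^3}+o(1)\Big]\nonumber\\
&+&\Big(\frac{\gamma t}N\Big)^3
\Big[\frac{\zeta^5[5+(1-\zeta)^2]}{72(1-\zeta)^7}+o(1)\Big].
\label{eq:lorentz}
\end{eqnarray}
The first term is Daido's value. For $t\ll N^{2/3}$ the leading correction is
the second term, which is negative at weak coupling and changes sign near
$\zeta=0.79$. For $t\gg N^{2/3}$ the cubic drift dominates it.

Equation~(\ref{eq:hex}) suggests a simple picture of the drift. An oscillator
has of order $(N/t)^2$ pairs of partners whose frequencies lie within $1/t$ of
its own. A correlation passed around such a triple takes five interactions,
each of accumulated strength $Kt/N$. Resonant pairs cannot do the same, because
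their path is absorbed at $m=0$. For any $g$ in our class, the error of the
Gaussian closure in $N\langle r^2\rangle$ at $t=N/\log^7N$ is asymptotic to
$\alpha/\log^{21}N$. No bound of the form $CN^{-c}$ on this error can
therefore hold uniformly in time.

The closest earlier work is that of Buice and Chow \cite{buice}, who recast the
HBC hierarchy as a formal loop expansion. They recovered $F_0$ at tree level
and calculated the linear response to one loop. Our graphs are a
reorganization of the same hierarchy. More recent treatments of the
fluctuations \cite{kirillov,omelchenko} also work at leading order. Slow
oscillations with period proportional to $N$ have been reported for regularly
spaced frequencies \cite{kirillov2}, but they were attributed to that spacing
and were absent for random frequencies. We know of no earlier evaluation of
$F_1$ or prediction of the cubic drift.

On the rigorous side, Gaussian fluctuations and expansions in $1/N$ are known
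for various mean field systems on fixed time intervals
\cite{braun,lancellotti,paul}. Sharp correlation estimates reach times
$t\ll\log N$ \cite{duerinckx}. Results for Hamiltonian particles near stable
states reach small powers of $N$ \cite{caglioti,dsr}. The uniform estimates of
Ref.~\cite{bernou} require external noise.

Several of our tools come from other settings. Ref.~\cite{duerinckx} bounds
correlations through sensitivity to the initial data. Control of the
linearized flow was used to approach the kinetic time in wave turbulence
\cite{wave}. Equations~(\ref{eq:causal}) and (\ref{eq:chain}) are versions of
the classical Rademacher-Menshov argument. Interpolation in $1/N$ is borrowed
from random matrix theory \cite{chen}.

We stress that Eq.~(\ref{eq:main}) involves no closure assumption, no added
noise and no restriction to weak coupling. It does not reach times
proportional to $N$, and its constants are not uniform as $K\to K_c$. In
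particular, we have not determined the limit $t\to\infty$ at fixed $N$.
Equation~(\ref{eq:drift}) shows that this limit cannot be taken term by term in
the $1/N$ expansion. Whether the drift eventually saturates at a value
different from Daido's remains open.

\end{document}
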